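# Validity and breakdown of the strongly nonlinear interface model for cellular flames with stepwise ignition temperature kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kilker, Golovaty, Gordon, Kagan and Sivashinsky formally reduced a thermo-diffusive model of thick flames in the plane to a law for the normal velocity of the ignition interface, accurate to third order in its curvature. We extend this law to all orders and all dimensions, and prove that solutions of the reaction-diffusion system obey it. The result holds for every ignition temperature and every Lewis number not exceeding one, which includes the whole range of cellular instability. For a real analytic initial interface of size $1/\varepsilon$, the law is valid for times of order $1/\varepsilon$, and after an initial layer the interface is located with exponentially small error.

In the cellular range, analyticity cannot be replaced by Gevrey regularity. We construct an initial interface, belonging to every Gevrey class of order greater than one, whose curvature grows from order $\varepsilon$ to order one in a time $o(1/\varepsilon)$.

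## 1. Introduction

We study curved flames in the thermo-diffusive model with a first-order reaction that is switched on at a fixed temperature. The dimensionless temperature $\Theta$ and reactant concentration $\Phi$ satisfy, in $\mathbb R^d$ with $d\ge2$,

$$\Theta_t=\Delta\Theta+W,\qquad \Phi_t=\ell^{-1}\Delta\Phi-W,\qquad W=A\Phi\,\mathbf 1_{\{\Theta\ge\theta\}}.\tag{1}$$

Here $\ell$ is the Lewis number and $\theta\in(0,1)$ is the ignition temperature. We assume $0<\ell\le1$. With $m=\theta/(1-\theta)$ and $A=m(1+m/\ell)$, there is a planar flame $U^0(z)=(\Theta^0,\Phi^0)$ of speed one, where $z=x_d-t$:

$$U^0(z)=\begin{cases}\left(\theta e^{-z},\ 1-\frac{m}{\ell+m}e^{-\ell z}\right),&z\ge0,\\[3pt] \left(1-(1-\theta)e^{mz},\ \frac{\ell}{\ell+m}e^{mz}\right),&z<0.\end{cases}$$

The level set $\{\Theta=\theta\}$ is called the interface. The linear analysis in [2] shows that the planar interface is cellularly unstable when $\ell$ lies below a critical value $\mathrm{Le}_0(\theta)<1$.

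For $d=2$ and curvature $\kappa=O(\varepsilon)$, the authors of [1] obtained the formal law

$$V=1+\gamma_1\kappa+\gamma_2\kappa^2+\gamma_3\kappa^3+\gamma_4\kappa_{ss}\tag{2}$$

for the normal velocity. They assumed that the curvature stays of order $\varepsilon$ for $t\le T/\varepsilon$. This is a serious assumption for fixed $\ell<\mathrm{Le}_0$, since disturbances can grow by a factor $e^{c/\varepsilon}$ in that time.

Laws of this type go back to Frankel and Sivashinsky [3], who treated thin flames in two and three dimensions. A formal second-order theory with gas flow appears in [4]. Rigorous reductions to the Kuramoto–Sivashinsky equation have been carried out starting from the geometric law [5] and from a simplified Stefan problem [6]. For stepwise kinetics, [7] treats Hopf bifurcation at large Lewis number, and [8] treats cellular instability for a zero-order reaction. In [9], a viscous Hamilton–Jacobi equation is justified for nearly planar bistable fronts in general systems, assuming transverse spectral stability. We know of no earlier justification of (2) in the cellular range.

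To state the results, let $\Gamma$ be the smooth boundary of a bounded domain, with outer normal $\nu$. Let $\rho(x)$ be the signed distance from $\Gamma/\varepsilon$, positive outside. For $U=(\Theta,\Phi)$ we prescribe

$$U(x,0)=U^0(\rho(x)).\tag{3}$$

These data contain no curvature corrections.

A solution means a mild solution, bounded for bounded times, with $W=A\Phi\chi$ for some measurable $\chi$ satisfying $\mathbf 1_{\{\Theta>\theta\}}\le\chi\le\mathbf 1_{\{\Theta\ge\theta\}}$. Smoothing the step and passing to the limit gives at least one solution, and always $0\le\Phi\le1$. When the interface has measure zero, (1) holds as written.

Let $B$ be the shape operator of the interface and $H=\operatorname{tr}B$, with $H>0$ for a burnt ball. An *invariant of weight $j$* is a linear combination of complete contractions of products of the tensors $\nabla^iB$, where $\nabla^iB$ has weight $i+1$ and the weights add up to $j$. In Section 4 we construct invariants $V_j$ of weight $j$, with coefficients depending only on $\ell$ and $\theta$. The first three are

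$$V_1=\gamma H,\qquad V_2=b_1H^2+b_2|B|^2,\qquad V_3=b_3H^3+b_4H|B|^2+b_5\operatorname{tr}B^3+\mu\Delta H.$$

For $d=2$, the equation $V=1+V_1+V_2+V_3$ is (2).

**Theorem 1.** *Let $\Gamma$ be real analytic. There are positive constants $T,c,c_1,C,\varepsilon_0$ and analytic functions $S_i$ on $\Gamma\times[0,T]$, with $|S_i|\le C^{i+1}i!$, such that the following holds for $\varepsilon<\varepsilon_0$ and every solution of (1), (3).*

*(i) For $0\le t\le T/\varepsilon$, the interface is a graph $\{y/\varepsilon+(t+h(y,t))\nu(y):y\in\Gamma\}$, and*

$$\Big|h(y,t)-\sum_{0\le i\le c_1/\varepsilon}\varepsilon^iS_i(y,\varepsilon t)\Big|\le C\big(\varepsilon e^{-ct}+e^{-c/\varepsilon}\big).\tag{4}$$

*(ii) For $1\le t\le T/\varepsilon$, the interface is smooth, $|B|\le C(\varepsilon+\sqrt\varepsilon\,e^{-ct})$, and for every $M$,*

$$\Big|V-1-\sum_{j=1}^MV_j\Big|\le C_M\big(\varepsilon^{M+1}+\sqrt\varepsilon\,e^{-ct}\big).\tag{5}$$

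In an unstable equation, a small residual does not by itself imply closeness to an exact solution. The next theorem provides that comparison.

**Theorem 2.** *Let $\Gamma$ be real analytic and $\ell<1$. Then $\mu>0$. After $T$ and $\varepsilon_0$ are decreased, the equation $V=1+V_1+V_2+V_3$ has a solution for $0\le t\le T/\varepsilon$, given by a graph $h_*$ with $h_*(y,0)=\varepsilon S_1(y,0)+\varepsilon^2S_2(y,0)$, and*

$$|h-h_*|\le C(\varepsilon^3+\varepsilon e^{-ct}).$$

The initial value of $h_*$ accounts for the displacement acquired during the initial layer.

**Theorem 3.** *Let $\ell<\mathrm{Le}_0$. There are a hypersurface $\Gamma$ belonging to every Gevrey class of order greater than one, a constant $c>0$, and sequences $\varepsilon_j\to0$ and $t_j\to\infty$ with $\varepsilon_jt_j\to0$, with the following property. For every solution of (1), (3) with $\varepsilon=\varepsilon_j$, the interface at time $t_j$ contains a smooth piece on which $\max|B|\ge c$ and $\max|\rho-t_j|\ge c$.*

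For this $\Gamma$, the hypothesis of small curvature fails on $[0,T/\varepsilon]$ for every $T>0$.

To prove Theorem 1, we construct an approximate solution, including its initial layer, whose residual is small enough to survive the instability. Analytic data have been used to justify other modulation equations; see [10]. We also use exponential weights as in [11], and Nagumo norms, which are standard in Gevrey asymptotics [12]. The proof of Theorem 3 draws on the instability arguments of Guo and Strauss and of Grenier [13].

Section 2 treats the linear problem. Section 3 sets up the expansion and bounds its terms, and Section 4 derives the velocity law. Theorems 1 and 2 are proved in Section 5, and Theorem 3 in Section 6. Section 7 discusses the scope of the results. Two parabolic estimates are proved in the appendices.

## 2. Dispersion relation and one-dimensional stability

Set $D=\operatorname{diag}(1,1/\ell)$, $\mathbf e=(1,-1)$ and $q=1-\ell$. For $u=(u^1,u^2)$, a function of $z$, write

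$$Lu=Du''+u'+A\mathbf 1_{\{z<0\}}u^2\,\mathbf e,\qquad \langle u\rangle=u^1(0),\qquad R=(\lambda+k^2D-L)^{-1}.$$

With $\beta_0=\ell+2m$, introduce the principal square roots

$$s=\sqrt{1+4(\lambda+k^2)},\qquad \alpha=\sqrt{\ell^2+4(\ell\lambda+k^2)},\qquad \beta=\sqrt{\beta_0^2+4(\ell\lambda+k^2)}.$$

For $z<0$, the second component of $R(\delta_0\mathbf e)$ equals $-2\ell(\alpha+\beta)^{-1}e^{(\beta-\ell)z/2}$. The value of the first component at zero is the integral of its source against $s^{-1}e^{(z-s|z|)/2}$. Since $\beta^2-\alpha^2=4\ell A$, we obtain

$$\langle R(\delta_0\mathbf e)\rangle=\frac{s+q+\alpha}{s(s+q+\beta)}.$$

Differentiating the profile equation gives $LU^0_z=m\delta_0\mathbf e$. Put $G_1=\langle R(\Theta^0_z,0)\rangle$, $G_2=\langle R(0,\Phi^0_z)\rangle$ and $G=G_1+G_2$. Then

$$\theta-m\langle R(\delta_0\mathbf e)\rangle=-(\lambda+k^2)G_1-(\lambda+k^2/\ell)G_2=\frac{\theta E}{s(s+q+\beta)},\tag{6}$$

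where

$$E(\lambda,k)=s(s+q+\beta)-(1+m)(s+q+\alpha).$$

The equation $E=0$ is the dispersion relation of the planar flame; compare [2].

**Lemma 1.** *There is $\omega\in(0,\ell/40)$ such that $|G(\lambda,0)|\ge c/(1+|\lambda|)$ for $\operatorname{Re}\lambda\ge-2\omega$.*

*Proof.* For $k=0$ we have $\beta^2-\beta_0^2=\ell(s^2-1)$ and $(s-q)^2-\alpha^2=q(s-1)^2$. Also

$$E/s=(s-1)+(\beta-\beta_0)+(1+m)(s-q-\alpha)/s.$$

Since $4\lambda=s^2-1$, identity (6) becomes

$$G(\lambda,0)=-\frac{4\theta}{(s+1)(s+q+\beta)}\left[1+\ell\,\frac{s+1}{\beta+\beta_0}+(1+m)q\,\frac{1-1/s}{s-q+\alpha}\right].$$

If $\lambda$ lies in the closed first quadrant, so do the numerators and denominators of both fractions in the bracket. The bracket therefore has real part at least one. By conjugation, $G$ has no zeros in $\operatorname{Re}\lambda\ge0$.

Moreover, $G$ is holomorphic in $\operatorname{Re}\lambda\ge-\ell/20$, and (6) shows that $\lambda G\to-\theta$ at infinity there. Compactness completes the proof. ∎

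For $0\le a\le\ell/4$, let $X_a$ have the norm $\sup e^{\ell z/2-a|z|}|f(z)|$.

**Lemma 2.** *For $\operatorname{Re}\lambda\ge-2\omega$ and $f\in X_a$, the problem*

$$(\lambda-L)u-vU^0_z=f,\qquad\langle u\rangle=0$$

*has a unique solution $(u,v)=K(\lambda)f\in X_a\times\mathbb C$. It is holomorphic in $\lambda$, and uniformly in $a$,*

$$|v|+(1+|\lambda|)\|u\|+(1+|\lambda|)^{1/2}\|u'\|+\|u''\|\le C\|f\|.\tag{7}$$

*Proof.* The function $w=e^{-\ell z/2}\cosh az$ satisfies $w''+w'\le-\ell w/16$ and $\ell^{-1}w''+w'\le-\ell w/16$. Apply the maximum principle to the second component and then to the first. This gives $\|e^{tL}\|\le C(1+t)e^{-\ell t/16}$ on $X_a$, so $R=(\lambda-L)^{-1}$ is uniformly bounded in the half-plane.

After conjugation by $w$, the operator $L$ is $D\partial_z^2$ plus lower-order terms with bounded coefficients. The bounds on $u$ in (7) therefore hold for $Rf$. For large $\lambda$ this follows by perturbation, and for bounded $\lambda$ from the equation.

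Finally, the solution must be $v=-\langle Rf\rangle/G(\lambda,0)$ and $u=R(f+vU^0_z)$. Lemma 1 now gives (7). ∎

## 3. Scalings and estimates for the asymptotic procedure

### 3.1. The recurrent system

Write $x=y/\varepsilon+\rho\nu(y)$ and $r=\varepsilon\rho$. In analytic local coordinates $y_i$ on $\Gamma$,

$$\Delta=\partial_\rho^2+\varepsilon\mathcal H\partial_\rho+\varepsilon^2(g^{ij}\partial_i\partial_j+g^i\partial_i),$$

with coefficients depending on $(y,r)$. Choose finitely many charts in which these coefficients are holomorphic and bounded for $|y|:=\max|y_i|<1$ and $|r|<r_0$. We arrange that the real cubes $|y|<1/4$ cover $\Gamma$.

Let $\zeta=\rho-t-h(y,t)$ and $U=U^0(\zeta)+u(y,\zeta,t)$. If the reaction takes place in $\zeta<0$, the problem becomes

$$u_t-Lu-vU^0_\zeta=F,\qquad\langle u\rangle=0,\qquad h_t=v,\qquad u|_{t=0}=0,\quad h|_{t=0}=0,\tag{8}$$

where

$$F=vu_\zeta+D\big(\varepsilon\mathcal HU_\zeta+g^{ij}\mathcal D_i\mathcal D_jU+\varepsilon g^i\mathcal D_iU\big),\qquad \mathcal D_i=\varepsilon\partial_i-(\varepsilon\partial_ih)\partial_\zeta.\tag{9}$$

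The coefficients are evaluated at $r=\varepsilon(t+\zeta+h)$.

We expand $(u,v,h)=\sum_{n\ge1}\varepsilon^n(u_n,v_n,h_n)$ at fixed $(y,\zeta,t)$. The coefficient $F_n$ of $\varepsilon^n$ in $F$ involves only lower orders. With hats denoting Laplace transforms in $t$, the terms are determined recursively by

$$(\hat u_n,\hat v_n)=K(\lambda)\hat F_n,\qquad h_n=\int_0^tv_n.\tag{10}$$

They do not depend on the chart.

### 3.2. Norms

Each term will be a polynomial in $t$ plus a decaying function. To measure both parts, fix $N\ge1$ and set $\eta=\omega/(6N)$. For $0\le n\le N$ and a vector function $f(y,\zeta)$ holomorphic in $y$, put

$$\|f\|_n=\sup\,(1-|y|)^ne^{\ell\zeta/2-n\eta|\zeta|}|f|.$$

For scalars such as $v$ and $h$, which do not depend on $\zeta$, omit the exponential factor. Cauchy's estimate gives Nagumo's inequality $\|\partial_if\|_{n+1}\le e(n+1)\|f\|_n$.

For a polynomial $P$ in $t$, put $|P|_n=\sup_{t\in\mathbb C}e^{-n\eta|t|}\|P(t)\|_n$. For $n\ge1$, Cauchy's estimate with radius $j/(n\eta)$ and direct integration give

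$$|\partial_t^jP|_n\le(en\eta)^j|P|_n,\qquad\Big|\int_0^tP\Big|_n\le\frac{|P|_n}{n\eta}.\tag{11}$$

Let $\Pi_n=\{\operatorname{Re}\lambda>-2\omega+6n\eta\}$. This half-plane contains $\{\operatorname{Re}\lambda>-\omega\}$. For $\sigma\in\{1,3/2\}$ and a function

$$f(t)=P(t)-P(0)e^{-t}+g(t),\qquad t>0,$$

define

$$\|f\|_{n,\sigma}=|P|_n+[g]_{n,\sigma},\qquad[g]_{n,\sigma}=\sup_{\Pi_n}(1+|\lambda|)^\sigma\|\hat g(\lambda)\|_n,$$

where $\hat g$ is required to be holomorphic in $\Pi_n$. We call $P$ the polynomial part of $f$. When $\sigma=1$, absorbing $P(0)e^{-t}$ into $g$ gives an equivalent norm.

**Lemma 3.** *The following estimates hold, with $C$ independent of $N$, whenever all orders are at most $N$.*

*(a) $\|f_1f_2\|_{n+n',1}\le C\|f_1\|_{n,3/2}\|f_2\|_{n',1}$ if one factor is a scalar.*

*(b) $\|f\|_{n+1,\sigma}\le\|f\|_{n,\sigma}$ and $\|\partial_if\|_{n+1,\sigma}\le e(n+1)\|f\|_{n,\sigma}$. For vector functions, $\|\zeta f\|_{n+1,1}+\|tf\|_{n+1,1}\le CN\|f\|_{n,1}$.*

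*(c) $\|\int_0^tv\|_{n,3/2}\le C(N/n)\|v\|_{n,1}$ for $n\ge1$.*

*(d) If $(\hat u,\hat v)=K\hat f$, then*

$$\|v\|_{n,1}+\|u\|_{n,3/2}+\|u_\zeta\|_{n,3/2}+\|u_{\zeta\zeta}\|_{n,1}\le C\|f\|_{n,1}.$$

*Proof.* (a) For two polynomials, $|PQ|_{n+n'}\le|P|_n|Q|_{n'}$. For a polynomial of order $n$ and a decaying function of order $n'$,

$$\widehat{Pg}=\sum_j(-1)^jP^{(j)}(0)\,\hat g^{(j)}/j!.$$

A disc of radius $6n\eta$ centered in $\Pi_{n+n'}$ lies in $\Pi_{n'}$. Cauchy's estimate and (11) therefore give

$$[Pg]_{n+n',1}\le C\sum_j(e/6)^j|P|_n[g]_{n',1}.$$

Multiplication by $e^{-t}$ shifts the transform by one and is bounded. The product of two decaying functions is handled by convolution, using

$$\int_{\mathbb R}(1+|\xi|)^{-3/2}(1+|\lambda-i\xi|)^{-1}\,d\xi\le C(1+|\lambda|)^{-1}.$$

(b) Use Nagumo's inequality, the bound $|\zeta|e^{-\eta|\zeta|}\le1/\eta$, and (a) with $\|t\|_{1,3/2}\le1/\eta$.

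(c) Write $v=P+g$. The integral has polynomial part $\int_0^tP+\hat g(0)$, which is bounded by (11). The transform of the remainder in its decomposition is

$$\frac{\hat g(\lambda)}\lambda-\frac{\hat g(0)}{\lambda(\lambda+1)}.$$

This is regular at zero and bounded by $C(1+|\lambda|)^{-2}[g]_{n,1}$.

(d) Let $P$ be the polynomial part of $f$. The principal part of $K\hat f$ at zero is the transform of

$$Q=\sum_jK^{(j)}(0)\,\partial_t^jP/j!.$$

By Lemma 2, $\|K^{(j)}(0)\|/j!\le C(2\omega)^{-j}$, including two derivatives in $\zeta$. Since $en\eta\le e\omega/6<\omega/2$, estimate (11) gives $|Q|_n\le C|P|_n$, again including these derivatives.

For $|\lambda|\ge\omega/2$, sum the series $\hat P=\sum_j P^{(j)}(0)\lambda^{-j-1}$ and its analogue for $Q$. We obtain

$$\hat f=O(|\lambda|^{-1}),\qquad\hat Q-\frac{Q(0)}{\lambda+1}=O(|\lambda|^{-2}),$$

with constants $C\|f\|_{n,1}$. Together with (7), this gives the required bounds on $K\hat f-\hat Q+Q(0)/(\lambda+1)$ for $|\lambda|\ge\omega/2$. This function is holomorphic at zero, so the maximum principle covers the remaining disc. ∎

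### 3.3. Growth of the terms

For series taken modulo $\varepsilon^{N+1}$, define

$$\|f\|_{(\sigma)}=\sum_{n\le N}(\delta/N)^n\|f_n\|_{n,\sigma}.$$

**Proposition 4.** *For sufficiently small $\delta>0$ and every $N$, the series (10) satisfies*

$$\|F\|_{(1)}+\|v\|_{(1)}+\|u_{\zeta\zeta}\|_{(1)}+\|u\|_{(3/2)}+\|u_\zeta\|_{(3/2)}\le C\sqrt\delta,\qquad\|\varepsilon h\|_{(3/2)}\le C\delta,\tag{12}$$

*with $C$ independent of $N$ and $\delta$.*

*Proof.* Let $f$ be a series without constant term and with $\|f\|_{(1)}\le\sqrt\delta$. Define $(u,v,h)$ by (10) with $f$ in place of $F$, and let $F(f)$ be the expression (9).

By Lemma 3(b), the operators $\varepsilon$, $\varepsilon\partial_i$, $\varepsilon t$ and $\varepsilon\zeta$ have norm at most $C\delta$ with respect to $\|\cdot\|_{(1)}$. The factor $1/n$ in (c) cancels the factor $n+1$ in (b), so

$$\|\varepsilon h\|_{(3/2)}+\|\varepsilon\partial_ih\|_{(3/2)}\le C\delta\|f\|_{(1)}.$$

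By (a), multiplication by $r=\varepsilon(t+\zeta+h)$ has norm at most $C\delta<r_0/2$. Expanding in powers of $r$, we see that $\mathcal H$, $g^{ij}$ and $g^i$ act as bounded operators. They depend on $f$ with Lipschitz constant $C\delta$.

By (a) and (d), $\|vu_\zeta\|_{(1)}\le C\|f\|_{(1)}^2$. Every other term of (9) is obtained from $u$, $U_\zeta$ or $U_{\zeta\zeta}$ by applying a coefficient and at least one of the small operators $\varepsilon$, $\varepsilon\partial_i$ and multiplication by $\varepsilon\partial_ih$. Hence $\|F(f)\|_{(1)}\le C\delta$, and $F$ has Lipschitz constant $C\sqrt\delta$ on this ball.

For small $\delta$, the map is a contraction. Its fixed point satisfies the recursion (10), and so equals the truncated series. ∎

Let $h_n^s=\sum_jh_{nj}(y)t^j$ be the polynomial part of $h_n$. Its degree is at most $n$, and the polynomial parts of $u_n$ and $v_n$ have degree at most $n-1$. Indeed, put $\tau=\varepsilon t$. The claim says that $h^s$ is a power series in $(\varepsilon,\tau)$, and that $u^s$ and $v^s$ are such series divisible by $\varepsilon$. If this holds at lower orders, (9) makes $F^s$ divisible by $\varepsilon$ at the next order. The map $P\mapsto Q$ in Lemma 3(d) does not raise the degree, which closes the induction.

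The terms of the series do not depend on $N$, so we may take $N=n$ in (12). By Lemma 3(c), this gives $\|h_n\|_{n,3/2}\le(Cn)^n$. Apply (11), use $n!/j!\le2^n(n-j)!$, and invert the Laplace transform along $\operatorname{Re}\lambda=-\omega/2$. For $|y|\le1/2$ we obtain

$$|h_{nj}|\le C_0^n(n-j)!,\qquad|h_n-h_n^s|\le(C_0n)^ne^{-\omega t/2}.\tag{13}$$

With $h_{00}=0$, we can now define

$$S_i(y,\tau)=\sum_{j\ge0}h_{i+j,j}(y)\tau^j.$$

These functions are holomorphic, with $|S_i|\le2C_0^ii!$ for $|\tau|\le1/(4C_0)$.

## 4. Normal velocity to all orders

Let $\xi$ be the signed distance from the moving interface, and let $\mathcal L_t$ be the time derivative along its normal trajectories. Write $U=U^0(\xi)+w$. The normal turns at the rate $-\nabla V$, so in coordinates attached to the interface the equations read

$$\begin{aligned}-Lw-(V-1)U^0_\xi={}&(V-1)w_\xi+D\big[\operatorname{tr}\big(B(I+\xi B)^{-1}\big)U_\xi+\Delta_\xi w\big]\\&-\mathcal L_tw-\xi\big((I+\xi B)^{-1}\nabla V\big)\cdot\nabla w,\qquad\langle w\rangle=0.\end{aligned}\tag{14}$$

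Here $\Delta_\xi$ is the Laplacian on the parallel surface. The metric $g$ and the shape operator evolve by

$$\mathcal L_tg_{ij}=2VB_{ij},\qquad\mathcal L_tB=-\nabla^2V-VB^2.\tag{15}$$

Expand (14) by weight, using (15) to eliminate time derivatives. Both $\nabla$ and $\mathcal L_t$ raise the weight by at least one. At weight $j$, the right side is therefore a finite sum of invariants multiplied by functions of $\xi$ already determined. Applying $K(0)$ to these functions defines $V_j$ and the corresponding term of $w$.

All functions of $\xi$ that occur are combinations, with polynomial coefficients, of $e^{-\xi}$ and $e^{-\ell\xi}$ for $\xi>0$, and of $1$ and $e^{m\xi}$ for $\xi<0$. Call this class $\mathcal E$. It is contained in $X_0$.

The first three weights are listed below. A prime denotes $\partial_\xi$.

| Invariant | Right side $f$ | $K(0)f$ |
|---|---|---|
| $H$ | $DU^0_\xi$ | $(w_0,\gamma)$ |
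| $H^2$ | $(\gamma+D)w_0'$ | $(w_1,b_1)$ |
| $\lvert B\rvert^2$ | $w_0-\xi DU^0_\xi$ | $(w_2,b_2)$ |
| $H^3$ | $(\gamma+D)w_1'+b_1w_0'$ | $(w_3,b_3)$ |
| $H\lvert B\rvert^2$ | $(\gamma+D)w_2'+(b_2-\xi D)w_0'+\gamma w_0+2w_1$ | $(w_4,b_4)$ |
| $\operatorname{tr}B^3$ | $\xi^2DU^0_\xi+2w_2$ | $(w_5,b_5)$ |
| $\Delta H$ | $(\gamma+D)w_0$ | $(w_6,\mu)$ |

For $d=2$, these are the recurrent equations of [1].

**Lemma 5.** *The formal interface $\rho=t+\sum_i\varepsilon^iS_i(y,\varepsilon t)$ satisfies $V=1+\sum_jV_j$ to all orders in $\varepsilon$ at fixed $\tau=\varepsilon t$.*

*Proof.* Taking polynomial parts respects products and derivatives. Thus $(u^s,h^s)$ satisfies the differential equations and the constraint in (8), as a power series in $(\varepsilon,\tau)$. On each half-line, the coefficients of $u^s$ solve ordinary differential equations with constant coefficients. By induction they belong to $\mathcal E$.

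Pass to coordinates attached to this interface. The change of variables is the identity modulo $\varepsilon$, has coefficients polynomial in $\xi$, and maps $\xi=0$ to $\zeta=0$. It therefore preserves $\mathcal E$ and the $C^1$ matching across the interface. We obtain a formal solution of (14) in which $w$ and $V-1$ are $O(\varepsilon)$, and invariants of weight $j$ are $O(\varepsilon^j)$.

Suppose that $(w,V)$ agrees with the expansion by weights modulo $\varepsilon^n$. Each occurrence of these unknowns on the right of (14) carries another factor $O(\varepsilon)$. The right sides then agree modulo $\varepsilon^{n+1}$, and uniqueness in Lemma 2 gives the same agreement for $(w,V)$.

This proves the law as a power series in $(\varepsilon,\tau)$. The coefficient of each power of $\varepsilon$ in the law is analytic in $\tau$, so the assertion follows. ∎

We next compute $\gamma$ and $\mu$. By (6), the equation $E=0$ is the solvability condition for

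$$(\lambda+k^2D-L)w=(\lambda+k^2D)U^0_z,\qquad\langle w\rangle=0.$$

Expanding this problem in $k^2$ reproduces the first and last rows of the table. The root near zero is therefore

$$\lambda=\gamma k^2-\mu k^4+O(k^6).\tag{16}$$

Put $X=\lambda+k^2$, $Y=\ell\lambda+k^2$ and $J_n=(1+m)\ell^{-n}-\beta_0^{-n}$. Up to cubic terms,

$$E/2=(2+m)X-J_1Y-mX^2+2XY/\beta_0+J_3Y^2.$$

Substitution of (16) gives

$$\gamma=\frac{q\beta_0J_1}{2(\ell+m)}-1,\qquad\mu=\frac{q^2\beta_0^3}{8(\ell+m)^3}\left[(2+m)^2J_3+\frac{2(2+m)J_1}{\beta_0}-mJ_1^2\right].\tag{17}$$

Since $0<J_1<(1+m)/\ell$ and $J_3>m/\ell^3$, we have $\mu>0$ for all $\ell<1$. The coefficient $\gamma$ is the $\gamma_1$ of [1]. It is positive exactly when $(1+m)q\beta_0>\ell(\beta_0+1)$, that is, when $\ell<\mathrm{Le}_0$.

At $\ell=0.65$ and $\theta=0.75$, formula (17) gives $\gamma\approx0.914$ and $\mu\approx24.536$. These are the values of $\gamma_1$ and $\gamma_4$ quoted in Figure 12 of [1]. The displayed formulas for $\gamma_3$ and $\gamma_4$ in the arXiv text of [1] appear to be interchanged.

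## 5. Validity of the asymptotic model

### 5.1. Comparison with the reaction-diffusion system

*Proof of Theorem 1.* Fix $c_1\le\min\{\delta/9,\,1/(4C_0)\}$ and let $N=\lfloor c_1/\varepsilon\rfloor$. We take $T\le c_1/8$ and will decrease it further. Let $u^N,v^N,h^N$ be the sums of the first $N$ terms of the series. Put $S^\varepsilon=\sum_{i\le N}\varepsilon^iS_i$ and $p=d+2$.

*Step 1: the residual.* Temporarily allow $\varepsilon$ to be complex, with $N$ fixed and $|\varepsilon|\le\delta/(3N)$. For $|y|\le1/2$, $|\zeta|\le2N$ and $0\le t\le N$, the weights satisfy

$$(1-|y|)^{-n}e^{n\eta(t+|\zeta|)}\le3^n.$$

Fourier inversion, (12) and Lemma 3(c) give

$$|u^N|+|u^N_\zeta|\le C\sqrt\delta\,e^{-\ell\zeta/2},\qquad|\varepsilon h^N|\le C\delta.\tag{18}$$

Apply the Hausdorff–Young inequality at each fixed $(y,\zeta)$. The $L^p(0,N)$ norm of $v^N$ is at most $CN$. Those of $u^N_{\zeta\zeta}$ and, by (8), of $u^N_t$ are at most $CNe^{-\ell\zeta/2}$. Cauchy's estimate gives the corresponding bounds for derivatives in $y$ when $|y|\le1/4$.

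Let $\mathcal R$ be the residual of these sums in the first equation of (8). It is holomorphic in $\varepsilon$ with values in $L^p(0,N)$, is bounded by $CNe^{-\ell\zeta/2}$, and is divisible by $\varepsilon^{N+1}$. The actual value of $\varepsilon$ is at most one third of the radius of the disc. Schwarz's lemma therefore gives

$$\|\mathcal R(y,\zeta,\cdot)\|_{L^p(0,N)}\le CNe^{-N}e^{|\zeta|/2}.\tag{19}$$

By (13), $|h_{i+j,j}|\varepsilon^i\tau^j\le4^{-i-j}$ for $i\le N$ and $\tau\le T$. Hence

$$|h^N(y,t)-S^\varepsilon(y,\varepsilon t)|\le C(\varepsilon e^{-\omega t/2}+e^{-N}).\tag{20}$$

Since $S_0(y,0)=0$, we have $|h^N|\le1/2$ when $T$ and $\varepsilon$ are small. The derivatives of $h^N$ in $y$ are uniformly bounded.

*Step 2: the error.* Set $z=\rho-t$, $\zeta=z-h^N$ and $\tilde U=U^0(\zeta)+u^N$. By (18), if $\delta$ was chosen small enough,

$$\tilde\Theta|_{\zeta=0}=\theta,\qquad\tilde\Theta_\zeta\le-c_0<0\quad\text{for }|\zeta|\le3.\tag{21}$$

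Consider the maximal time interval in $[0,T/\varepsilon]$, starting at zero, on which $|\Theta-\tilde\Theta|\le c_0/4$ for $|z|\le1$.

The temperature is a supersolution of the heat equation, so $\Theta\ge\theta+c_0/4$ in $z\le-1$. In $z\ge1$ it solves the heat equation as long as it stays below $\theta$. The maximum principle thus gives $\Theta\le\theta-c_0/4$ there. Consequently, $\chi$ can differ from $\mathbf 1_{\{\zeta<0\}}$ only where

$$|z|<1\quad\text{and}\quad c_0|\zeta|\le|\Theta-\tilde\Theta|.\tag{22}$$

Let $\phi(\rho)$ be a cutoff with bounded derivatives, equal to one for $|\rho|\le N-1$ and to zero for $|\rho|\ge N$. The function $w=\phi(U-\tilde U)$ vanishes initially and satisfies $w_t-D\Delta w=f_1+f_2$, where

$$f_1=A\big[\mathbf 1_{\{\zeta<0\}}w^2+\phi\Phi(\chi-\mathbf 1_{\{\zeta<0\}})\big]\mathbf e.$$

The term $f_2$ consists of $-\phi\mathcal R$ and the commutator with the cutoff.

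On a unit ball near the interface, $\nabla\zeta$ is within $O(\varepsilon)$ of a constant unit vector. Thus $\{|\zeta|\le a\}$ meets such a ball of radius $b\le1$ in a set of measure at most $Cab^{d-1}$. By (22), $f_1$ satisfies the hypothesis of Lemma A in Appendix A.

The commutator is supported in $|\rho|\ge N-1$ and is bounded by $C(N+e^{|\zeta|/2})$. Together with (19), this yields

$$\|e^{-|\rho|}f_2\|_{L^p}\le CN^Ce^{T/\varepsilon-N/2}.$$

Apply Lemma A with $\psi=|\rho|$. For $|z|\le2$ we obtain

$$|U-\tilde U|\le CN^Ce^{CT/\varepsilon-N/2}\le e^{-N/4},\tag{23}$$

provided $T$ is small compared with $c_1$ and $\varepsilon$ is small. This improves the assumed bound, so (23) holds on all of $[0,T/\varepsilon]$.

*Step 3: the position.* Local parabolic estimates give a uniform spatial Hölder bound for $\nabla\Theta$ in $|z|\le3/2$. It holds down to $t=0$, because the data are bounded in $W^{2,\infty}$ there. Apply (21) and (23) to difference quotients with a small fixed step. It follows that $\Theta_\rho\le-c_0/2$ for $|z|\le1$.

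The interface is therefore a graph with $|h-h^N|\le Ce^{-N/4}$. With (20), this proves (4).

*Step 4: the velocity.* By Lemma B in Appendix B, every derivative of $h$ in the variables $(y/\varepsilon,t)$ is uniformly bounded for $t\ge1/2$. The same is true of $S^\varepsilon(y,\varepsilon t)$.

Apply $\|f\|_{C^j}\le C_j\|f\|_{C^0}^{1/2}\|f\|_{C^{2j}}^{1/2}$ to their difference on boxes of fixed size. After $c$ is halved, (4) shows that the velocities and curvature derivatives of the two graphs differ by $O(\sqrt\varepsilon\,e^{-ct}+e^{-c/\varepsilon})$.

The factorial bounds on $S_i$ and Cauchy's estimates show that $S^\varepsilon$ has the asymptotic expansion $\sum_i\varepsilon^iS_i$ in $C^\infty(\Gamma\times[0,T])$. Its graph therefore has $|B|\le C\varepsilon$. By Lemma 5, it satisfies the law truncated at weight $M$ with error $O(\varepsilon^{M+1})$. This proves (ii). ∎

### 5.2. Comparison with the third-order model

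*Proof of Theorem 2.* Positivity of $\mu$ was shown after (17). For a graph $h_*$, the model takes the form

$$\partial_th_*=\mathcal G\big(y,\ \varepsilon(t+h_*),\ \varepsilon,\ \varepsilon\partial h_*,\ldots,\varepsilon^4\partial^4h_*\big).\tag{24}$$

The function $\mathcal G$ is holomorphic when its arguments other than $y$ are small. It vanishes when $\varepsilon$ and the derivative arguments vanish.

The formal solution of (24) with the prescribed data has coefficients polynomial in $t$. Use the algebra norm $\sum_{n\le N}(\delta/N)^n|P_n|_n$. By (11) and Nagumo's inequality, if $v=\partial_th_*$ lies in the unit ball, all the small arguments of $\mathcal G$ have norm $O(\delta)$. They depend on $v$ with Lipschitz constant $O(\delta)$. Hence $v\mapsto\mathcal G$ is a contraction.

The right side of (24), written in $(\varepsilon,\tau)$, is divisible by $\varepsilon$. Thus the degree count and the bounds (13) apply, now with no decaying part. As in Step 1, truncation at $N=\lfloor c_2/\varepsilon\rfloor$ with small $c_2$ gives a function $h_*^N$ whose residual is $O(e^{-N})$, together with any fixed number of derivatives. Moreover,

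$$h_*^N=\sum_{i\le2}\varepsilon^iS_i^*(y,\varepsilon t)+O(\varepsilon^3).$$

In the slow time, both the model and the full law have the form $S_\tau=\gamma\mathcal H(y,\tau)+O(\varepsilon)$. Each coefficient of $S$ is therefore found from the preceding ones by integration in $\tau$. The two equations, and their initial data, first differ at order $\varepsilon^3$. By Lemma 5, $S_i^*=S_i$ for $i\le2$.

Since $\mu>0$, equation (24) is quasilinear and uniformly parabolic of order four near $h_*^N$. The manifolds $\Gamma/\varepsilon$ have uniformly bounded geometry, so the Schauder estimates [15, Ch. VII] hold with uniform constants.

While the parabolic $C^{4+1/2}$ norm of $h_*-h_*^N$ is small, it grows over a unit time interval by at most a fixed factor, plus $Ce^{-N}$. It is therefore bounded by $Ce^{Ct-N}$. For small $T$, this continues the local solution up to $T/\varepsilon$ and keeps it exponentially close to $h_*^N$. Comparison with (4) completes the proof. ∎

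## 6. Breakdown of the model for non-analytic interfaces

*Proof of Theorem 3.* We first find exponentially small periodic wrinkles that grow to a fixed size. We then place pieces of them on a single hypersurface.

*Step 1: linear growth.* Since $\gamma>0$, (16) gives $k_0>0$ for which $E(\cdot,k_0)$ has a positive root. Work with bounded uniformly continuous functions of $(x_1,z)$ that have period $2\pi/k_0$ in $x_1$, with the supremum norm. Let $\mathcal M(t)$ be the semigroup of

$$w_t=Dw_{x_1x_1}+Lw+(m/\theta)\langle w\rangle\delta_0\mathbf e.\tag{25}$$

It is defined by Duhamel's formula, whose kernel has the integrable singularity $t^{-1/2}$.

Without the last term, the semigroup has norm at most $C(1+t)$. The difference of the two semigroups is compact, since it maps the unit ball to uniformly Hölder functions that decay uniformly as $|z|\to\infty$. By [16, §IV.2], the growth bound $\Lambda>0$ of $\mathcal M$ is the real part of an eigenvalue.

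Taking a Fourier coefficient of the eigenfunction, we find a multiple $k$ of $k_0$ and a root $\lambda_*$ of $E(\cdot,k)$ with $\operatorname{Re}\lambda_*=\Lambda$. Lemma 1 excludes $k=0$, so we may take $k>0$.

Let $w_*=-U^0_z\cos kx_1$, and write $\langle\mathcal M(t)w_*\rangle=\theta g(t)\cos kx_1$. Then $g(0)=1$, and (6) gives

$$\hat g=\frac{G_1+G_2}{(\lambda+k^2)G_1+(\lambda+k^2/\ell)G_2}.$$

The denominator vanishes at $\lambda_*$. If the numerator vanished as well, then $G_1=G_2=0$, because $k\ne0$ and $\ell\ne1$. But

$$G_1=-\frac{2\theta}s\left(\frac1{1+s+2m}+\frac1{1+s}\right)\ne0.$$

Thus $\hat g$ has a pole at $\lambda_*$, and $e^{-0.9\Lambda t}|g(t)|$ is unbounded.

Choose times $t_j\to\infty$ at which this function is at least as large as at all earlier times. For a small fixed $\delta>0$, put

$$a_j=\delta/g(t_j),\qquad f_j(t)=\delta e^{-0.9\Lambda(t_j-t)}.$$

Then $|a_jg(t)|\le f_j(t)$ for $t\le t_j$. Duhamel's formula gives

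$$|a_j|\le f_j(0),\qquad\|a_j\mathcal M(t)w_*\|\le Cf_j(t)\quad\text{for }t\le t_j.\tag{26}$$

*Step 2: nonlinear growth.* Let $U_j=U^0(z)+w$, with $z=x_d-t$, be a periodic solution of (1) that depends only on $(x_1,z,t)$. Take as its initial value $U^0$ composed with the signed distance from $x_d=a_j\cos kx_1$. This distance is $(x_d-a_j\cos kx_1)(1+O(a_j^2))$, so $w(0)=a_jw_*+O(a_j^2)$.

While $\|w\|$ is small, local parabolic estimates bound $w$ in $C^{1,1/2}$ near $z=0$. Interpolation gives $|\nabla w|\le C\|w\|^{1/3}$ there. The interface is then a graph $z=h(x_1,t)$ with

$$\theta h=\langle w\rangle+O(\|w\|^{4/3}).\tag{27}$$

The equation for $w$ is (25) with the additional source

$$\big[A\Phi(\chi-\mathbf 1_{\{z<0\}})-(m/\theta)\langle w\rangle\delta_0\big]\mathbf e.$$

On each line $x_1=\text{const}$, this is a measure of total variation $O(\|w\|)$ supported in $|z|\le C\|w\|$. By (27) and $A\Phi^0(0)=m$, its total mass is $O(\|w\|^{4/3})$.

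The one-dimensional heat kernel has $C^{1/3}$ norm $O(t^{-2/3})$ for $t\le1$. The heat evolution of the source is therefore bounded by $Ct^{-2/3}\|w\|^{4/3}$. The singular Gronwall inequality yields

$$\|w(t+t')-\mathcal M(t')w(t)\|\le C\sup_{[t,t+t']}\|w\|^{4/3},\qquad0\le t'\le1.$$

Sum over unit intervals and use $\|\mathcal M(t)\|\le Ce^{1.1\Lambda t}$. The function $f_j^{4/3}$ grows at the larger rate $1.2\Lambda$, and $a_j^2e^{1.1\Lambda t}\le f_j(t)^{4/3}$. For small $\delta$, (26) and a continuity argument give

$$\|w(t)-a_j\mathcal M(t)w_*\|\le Cf_j(t)^{4/3},\qquad t\le t_j.$$

By (27),

$$h(x_1,t_j)=\delta\cos kx_1+O(\delta^{4/3}).\tag{28}$$

Up to time $t_j$ we also have, uniformly in $j$,

$$\partial_z\Theta_j\le-c\quad\text{for }|z|\le1,\qquad|\Theta_j-\theta|\ge c\quad\text{for }|z|\ge1.\tag{29}$$

*Step 3: the hypersurface.* Put

$$\varepsilon_j=\frac1{t_j\log^2t_j},\qquad R_j=t_j\log t_j.$$

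Pass to a subsequence for which $\sum_j1/\log t_j$ is small. We can then choose disjoint balls of radii $2/\log t_j$, with centers $Y_j$, inside $\{|Y|<1/2\}\subset\mathbb R^{d-1}$.

Take a bounded domain that coincides with the lower half-space inside the unit ball of $\mathbb R^d$. Take also a cutoff $\phi$ equal to one for $|Y|\le1$ and supported in $|Y|<2$. Both the boundary and the cutoff can be chosen in every Gevrey class of order greater than one. Define $\Gamma$ by replacing the flat unit disc of the boundary with the graph of

$$\sum_j\varepsilon_ja_j\,\phi\big((Y-Y_j)\log t_j\big)\cos\frac{k(Y-Y_j)_1}{\varepsilon_j}.$$

Fix $\sigma>1$. By Leibniz's rule and (26), the derivatives of order $n$ of the $j$th term are bounded by

$$C^{n+1}e^{-0.9\Lambda t_j}(\log t_j)^{2n}\max_{i\le n}t_j^{n-i}(i!)^\sigma\le C_\sigma^{n+1}(n!)^{2\sigma-1}.$$

Here we used $\log^2t\le C_\sigma t^{\sigma-1}$ and maximized over $t$. The supports are disjoint, and for fixed $n$ the left side tends to zero as $j\to\infty$. Since $\sigma>1$ is arbitrary, $\Gamma$ has the stated regularity.

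*Step 4: localization.* Let $U$ solve (1), (3) with $\varepsilon=\varepsilon_j$, and move the origin to $(Y_j/\varepsilon_j,0)$. The initial values of $U$ and $U_j$ coincide for $|x|\le R_j/3$.

Their reaction indicators can differ only where $|\Theta_j-\theta|\le|\Theta-\Theta_j|$. By (29), Lemma A applies to $U-U_j$ with $\psi=|x|$ and $f_2=0$. It gives

$$|U-U_j|(x,t_j)\le Ce^{Ct_j-R_j/3+|x|}.$$

This tends to zero on a box of any fixed size centered at $(0,\ldots,0,t_j)$. The same holds during the preceding unit of time, so parabolic estimates give convergence in $C^1$ as well.

For large $j$, the interface of $U$ in this box is therefore a graph of bounded slope, and it is smooth by Lemma B. It satisfies (28) up to $o(1)$. Its second difference at $x_1=-\pi/k,0,\pi/k$ has absolute value at least $2\delta$. Hence $|B|\ge c\delta k^2$ at some point.

Finally, $\rho=x_d+O(|a_j|)$ in the box, so (28) also gives $\max|\rho-t_j|\ge\delta/2$. ∎

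## 7. Concluding remarks

For analytic initial interfaces, the small-curvature hypothesis of [1] is a consequence of the equations, and the velocity law holds to every order. No closeness to the stability threshold is needed. The only spectral information used in Theorem 1 is the one-dimensional stability proved in Lemma 1.

The constant $T$ depends on the size of the complex neighborhood to which $\Gamma$ extends. We do not claim that it reaches the focusing time of the parallel surfaces, or that the model is accurate in the developed chaotic regime simulated in [1]. Theorem 3 shows that Gevrey regularity does not suffice in the cellular range. It leaves open whether every non-analytic initial interface breaks down in a time $o(1/\varepsilon)$.

## Appendix A

**Lemma A.** *Let $\psi$ be 1-Lipschitz and nonnegative, and let $p=d+2$. Let $w$ be a bounded continuous mild solution of $w_t-D\Delta w=f_1+f_2$. Suppose that, for every ball $Q$ of radius $b\le1$ and almost every $t$,*

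$$\int_Q|f_1|\,dx\le C_*b^{d-1}\sup_Q|w(\cdot,t)|.$$

*Then, with $C$ depending only on $C_*$, $d$ and $\ell$,*

$$\|e^{-\psi}w(t)\|_\infty\le Ce^{Ct}\big(\|e^{-\psi}w(0)\|_\infty+\|e^{-\psi}f_2\|_{L^p(\mathbb R^d\times(0,t))}\big).$$

*Proof.* For $0<t'\le1$, divide space into cubes of diameter $\sqrt{t'}$. Apply the hypothesis on a ball containing each cube, and sum against the Gaussian kernel. The Gaussian absorbs the factor $e^{|x-x'|}$ arising from the weight. We obtain

$$\|e^{-\psi}e^{t'D\Delta}f_1(t)\|_\infty\le C(t')^{-1/2}\|e^{-\psi}w(t)\|_\infty.$$

The heat kernel multiplied by $e^{|x|}$ belongs to $L^{p/(p-1)}(\mathbb R^d\times(0,1))$, so Hölder's inequality controls the contribution of $f_2$. The singular Gronwall inequality proves the assertion on a unit time interval. Iteration proves it in general. ∎

## Appendix B

The following regularity statement uses the partial hodograph transform of Kinderlehrer and Nirenberg [14].

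**Lemma B.** *Suppose that a solution satisfies $|U|\le C_*$ and $\Theta_{x_d}\le-c_*<0$ in a backward parabolic cylinder of fixed size about a point of the interface. Then, in a smaller cylinder, the interface is the graph of a smooth function of $(x',t)$, where $x'=(x_1,\ldots,x_{d-1})$. Each derivative of positive order is bounded in terms of $C_*$, $c_*$, the size of the cylinder and the parameters of (1).*

*Proof.* The reaction term is bounded, so $U$ is locally bounded in $W^{2,1}_p$ for every finite $p$. Take $\xi=(x',\Theta)$ as independent variables. The new unknowns are $x_d=X(\xi,t)$ and $\Phi=\varphi(\xi,t)$, and they have the same regularity.

The matrix $a^{ij}=\nabla_x\xi_i\cdot\nabla_x\xi_j$ is uniformly positive and is a smooth function of $\nabla X$. With subscripts denoting derivatives, the chain rule gives

$$X_t-a^{ij}X_{ij}=-AX_d\,\varphi\,\mathbf 1_{\{\xi_d>\theta\}},$$

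$$\varphi_t-\ell^{-1}a^{ij}\varphi_{ij}=\frac{\varphi_d}{X_d}\big(X_t-\ell^{-1}a^{ij}X_{ij}\big)-A\varphi\,\mathbf 1_{\{\xi_d>\theta\}}.$$

The indicator is now independent of $x'$ and $t$.

Suppose that all derivatives of $X$ and $\varphi$ in $(x',t)$ of order less than $n$ are bounded in every $W^{2,1}_p$. Take a difference quotient, in one of these variables, of a derivative of order $n-1$. It is bounded in every $L^p$. It satisfies a linear system with Hölder continuous leading coefficients, whose lower-order coefficients and sources are bounded in every $L^p$.

The principal part of this system is triangular. Apply the interior $W^{2,1}_p$ estimate [15, Ch. IV] to the first equation and then to the second. This proves the same bounds at order $n$ on a slightly smaller cylinder.

By induction and Sobolev embedding, all derivatives of $X$ in $(x',t)$ are continuous and bounded. The interface is the graph $x_d=X(x',\theta,t)$. ∎
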